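\documentclass[reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\m}{\boldsymbol m}
\newcommand{\n}{\boldsymbol n}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bc}{\boldsymbol c}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fD}{\mathfrak D}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[A short proof of the conformal limit for bimerons]
{A short proof of the conformal limit\\ for easy-plane bimerons}
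\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the energy of a planar chiral magnet with easy-plane
anisotropy, for a small coupling constant $\sigma$. Deng, Ignat and Lamy
proved that it has minimizers of degree $\pm1$, expanded the minimal
energy, and showed that the minimizers are close to explicit M\"obius
maps of size $1/\ln(1/\sigma^2)$. We give a short, self-contained proof
of their theorem, with the same error terms. One explicit test function
replaces the Moser--Trudinger inequality and the Fourier--Bessel
computation, one completed square determines the parameters, and
existence follows from the direct method, without
concentration-compactness. The rigidity estimate for M\"obius maps,
which the original proof quotes, is proved here as well.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Energy and degree}

Given $\sigma>0$ and a magnetization
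$\m=(m_1,m_2,m_3)\colon\R^2\to\Sp$, write
$\curl\m=\partial_1m_2-\partial_2m_1$ and
\begin{gather*}
E_\sigma(\m)=D(\m)+\sigma^2\big(A(\m)+H(\m)\big),\\
D(\m)=\frac12\int_{\R^2}|\nabla\m|^2\,dx,\quad
A(\m)=\int_{\R^2}m_3^2\,dx,\quad
H(\m)=2\int_{\R^2}m_3\curl\m\,dx.
\end{gather*}
The three terms account for exchange, easy-plane anisotropy and the
Dzyaloshinskii--Moriya interaction (DMI) in a thin film. This is the
functional studied in \cite{DIL}, where $H$ is written $\widetilde H$.
A \emph{bimeron} \cite{BLK,DIL} is a minimizer of $E_\sigma$ among maps
whose degree
\[
Q(\m)=\frac1{4\pi}\int_{\R^2}\m\cdot(\partial_1\m\times\partial_2\m)\,dx
\]
is prescribed to be $1$ or $-1$. Two elementary bounds will be used
throughout:
\begin{equation}\label{eq:basic}
D(\m)\ge4\pi|Q(\m)|,\qquad
E_\sigma(\m)\ge(1-8\sigma^2)D(\m)+\frac{\sigma^2}2A(\m).
\end{equation}
Both hold pointwise for the integrands, the second one because
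$2|m_3\curl\m|\le\frac12m_3^2+4|\nabla\m|^2$.

\subsection{Symmetries}

We identify $\R^2$ with $\C$ and let $R_{\be,\phi}\in SO(3)$ be the
rotation by $\phi$ about $\be$. The translations and corotations
\[
\fT_z\m(x)=\m(x-z),\qquad \fR_\phi\m(x)=R_{\be_3,\phi}\,\m(e^{-i\phi}x)
\]
preserve each of $D$, $A$, $H$ and $Q$. The dilation
$\fD_\rho\m(x)=\m(x/\rho)$ preserves $D$ and $Q$, whereas
\begin{equation}\label{eq:scaling}
A(\fD_\rho\m)=\rho^2A(\m),\qquad H(\fD_\rho\m)=\rho H(\m).
\end{equation}
Since $-\m$ has the same energy as $\m$ and the opposite degree, only
$Q=-1$ needs to be treated.

\subsection{Small coupling: heuristics}

The maps of degree $-1$ with $D=4\pi$ are the M\"obius maps
$\Phi\big(\frac{ax+b}{cx+d}\big)$, $ad-bc\ne0$, where
\[
\Phi(x)=(hx_1,\,hx_2,\,1-h),\qquad h(x)=\frac2{1+|x|^2},
\]
is the inverse stereographic projection. The one relevant to bimerons is
\begin{equation}\label{eq:Psi*}
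\Psi_*(x)=\Phi\Big(i\,\frac{x-1}{x+1}\Big)=(-hx_2,\,1-h,\,-hx_1).
\end{equation}
Its anisotropy diverges logarithmically. If it is cut off at radius $L$
and then dilated by $\rho$, its energy is about
$4\pi+\mathcal O(L^{-2})+4\pi\sigma^2(\rho^2\ln L-\rho)$. This suggests
$\rho=1/(2\ln L)$, with $L$ of order $1/(\sigma\rho)$. We therefore fix,
for the whole article,
\begin{equation}\label{eq:L}
L=\frac{\ln(1/\sigma^2)}{\sigma},\qquad \Lambda=\ln L.
\end{equation}
For small $\sigma$ these numbers satisfy
\begin{equation}\label{eq:LLambda}
\sigma L=\ln(1/\sigma^2)=2\Lambda+\mathcal O(\ln\Lambda),
\qquad \Lambda\le\sigma L\le2\Lambda.
\end{equation}

\subsection{Function spaces and main statement}

The admissible classes are
\begin{gather*}
\mathcal H=\{\m\in H^1_{\rm loc}(\R^2;\Sp)\colon D(\m)<\infty\},\\
\mathcal W_{-1}=\{\m\in\mathcal H\colon A(\m)<\infty,\ Q(\m)=-1\}.
\end{gather*}
The result we reprove is \cite[Theorem~1.1]{DIL}.

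\begin{theorem}[Deng, Ignat and Lamy]\label{t:main}
There are absolute constants $\sigma_0,C>0$ with the following
properties. If $0<\sigma\le\sigma_0$, then $E_\sigma$ has a minimizer in
$\mathcal W_{-1}$, and
\begin{equation}\label{eq:main_energy}
\bigg|\min_{\mathcal W_{-1}}E_\sigma-4\pi
+\frac{2\pi\sigma^2}{\ln\big((1/\sigma^2)\ln^2(1/\sigma^2)\big)}\bigg|
\le\frac{C\sigma^2}{\ln^2(1/\sigma^2)}.
\end{equation}
To every minimizer $\m_\sigma$ one can associate $\rho_\sigma>0$,
$\alpha_\sigma,\phi_\sigma\in\R$ and $z_\sigma\in\R^2$ such that
\begin{equation}\label{eq:main_param}
\big|\ln(1/\sigma^2)\,\rho_\sigma-1\big|+|\alpha_\sigma|
\le\frac C{\sqrt{\ln(1/\sigma^2)}},
\end{equation}
and such that the M\"obius map $\Psi_\sigma$ defined by
$\fT_{z_\sigma}\fR_{\phi_\sigma}\Psi_\sigma(x)
=\Psi_*(e^{-i\alpha_\sigma}x/\rho_\sigma)$ satisfies
\begin{equation}\label{eq:main_dist}
\int_{\R^2}|\nabla(\m_\sigma-\Psi_\sigma)|^2\,dx
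\le\frac{C\sigma^2}{\ln(1/\sigma^2)}.
\end{equation}
\end{theorem}

We measure distances in the Hilbert space $X$ of maps
$\bv\in H^1_{\rm loc}(\R^2;\R^3)$ with
\[
\|\bv\|_X^2=\int_{\R^2}\big(|\nabla\bv|^2+h^2|\bv|^2\big)\,dx<\infty.
\]
The map $\Phi$ is conformal with factor $h$, and points are removable for
$H^1$ in dimension two. Hence $\Phi$ identifies $X$ with $H^1(\Sp;\R^3)$,
and $\mathcal H$ with $H^1(\Sp;\Sp)$. Besides basic Sobolev theory, the
proof uses only the following classical facts.
\begin{enumerate}
\item[(F1)] Smooth maps are dense in $H^1(\Sp;\Sp)$. The functional $Q$
is integer-valued on $\mathcal H$ and continuous for $\|\cdot\|_X$, and
on smooth maps $\R^2\cup\{\infty\}\to\Sp$ it is the Brouwer degree
\cite{SU,BN}.
\item[(F2)] The operator $-\Delta_{\Sp}$ has eigenvalue $0$ on the
constants and eigenvalue $2$ on the linear functions. On the orthogonal
complement of these, its eigenvalues are at least $6$.
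\end{enumerate}
We have $Q(\Phi)=-1$ and $Q(S\n)=(\det S)\,Q(\n)$ for $S\in O(3)$. So the
continuity of $Q$ at $\Phi$ gives an absolute constant $\delta_0>0$ such
that
\begin{equation}\label{eq:degree}
\n\in\mathcal H,\quad S\in O(3),\quad\|\n-S\Phi\|_X\le\delta_0
\quad\Longrightarrow\quad Q(\n)=-\det S.
\end{equation}

\subsection{Comparison with earlier proofs}

The proof in \cite{DIL} adapts the analysis of easy-axis skyrmions by
Bernand-Mantel, Muratov and Simon \cite{BMS}. Its main components are the
following.

\medskip\noindent\textbf{Rigidity.}
The excess $D(\m)-4\pi$ controls the squared distance from $\m$ to the
M\"obius maps. This is \cite[Theorem~2.4]{BMS}, and it is quoted in
\cite{DIL}. Topping \cite{Topping} derived it from the harmonic map flow.
Hirsch and Zemas \cite{HZ} derived it from a centering argument and the
spectral gap of $\Sp$, followed by an expansion of the degree, Wente's
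inequality and a compactness argument.

\medskip\noindent\textbf{Lower bound.}
Two bounds on the anisotropy are combined in \cite[\S5.1]{DIL}. One rests
on the Moser--Trudinger inequality, and the other on the Fourier
transform of $\nabla\Phi$, expressed through a Bessel function. The
resulting energy bound is then optimized jointly in the scale and in the
Dirichlet excess.

\medskip\noindent\textbf{Existence.}
Following \cite{Melcher,DM}, minimizers are obtained in \cite[\S6]{DIL}
by concentration-compactness, which involves excluding vanishing and
excluding dichotomy by a cutting construction. Bacho and Melcher
\cite{BM}, working with the interfacial form of the DMI, later constructed
bimerons on $\R^2$ as limits of minimizers on large tori. They already use
rigidity as a substitute for concentration-compactness, together with an
energy gap theorem and uniform regularity estimates. For the sharp lower
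bound on $\R^2$ they refer to \cite{DIL}, and we know of no other proof
of Theorem~\ref{t:main}.

\subsection{Ideas of the proof}

We keep the general scheme of \cite{BMS,DIL}: a map of low energy is
compared with a M\"obius map, term by term. The DMI formula of
\S\ref{s:DMI} and the splitting used in Lemma~\ref{l:H} come from
\cite{DIL}, and the competitor of \S\ref{s:up} is a variant of those in
\cite{DM,DIL}. Four other steps are done differently.

\begin{itemize}
\item The anisotropy is bounded by integrating $m_3^2\ge2gm_3-g^2$ over a
disc, for one explicit function $g$. This is a real-space counterpart of
the square completed in Fourier variables in \cite{BMS,DIL}. Our $g$
gives the sharp constant whatever the value of the M\"obius map at
infinity, so that value need not be controlled beforehand.

\item The radius of the disc is the number $L$ from \eqref{eq:L}, which
does not depend on the map. The optimization then reduces to completing a
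square in $\rho$.

\item After normalization, all almost minimizers lie in a small ball of
$X$, on which the degree is constant. Closed balls are weakly closed, so
the direct method applies. No tightness is needed.

\item For rigidity we begin as in \cite{HZ}, with a centering in the
spirit of Hersch \cite{Hersch} and the spectral gap. The constraint
$|\m|=1$ then shows at once that the linear part of $\m$ is almost
orthogonal, which replaces the rest of the argument of \cite{HZ}. For zero
excess this observation appears in the compactness lemma of
\cite[\S2.2]{GLZ}, which refers to \cite{LZ}. We use it quantitatively.
\end{itemize}

\subsection{Plan and notation}

Rigidity is proved in \S\ref{s:mob}, and the DMI energy of the model maps
is computed in \S\ref{s:DMI}. The upper and lower bounds occupy
\S\ref{s:up} and \S\ref{s:low}, and \S\ref{s:exist} concludes.

The letter $C$ denotes positive absolute constants, and $\sigma$ is
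always smaller than a suitable absolute constant. We write
$x=re^{i\theta}$ and $B_R=\{r<R\}$, and $\overline f(r)$ is the average
of $f$ over $\partial B_r$. In $A(\,\cdot\,;B_R)$ and $H(\,\cdot\,;B_R)$
the integrals are restricted to $B_R$. All explicit computations follow
from $\nabla h=-h^2x$, $hr^2=2-h$, $|\nabla\Phi|^2=2h^2$ and
\begin{equation}\label{eq:h}
\int_{B_R}h\,dx=2\pi\ln(1+R^2),\quad
\int_{r>R}h^2\,dx=\frac{4\pi}{1+R^2},\quad
\int_{\R^2}h^2\,dx=\int_{\R^2}h^3\,dx=4\pi.
\end{equation}

\section{Parametrization and rigidity of M\"obius maps}\label{s:mob}

For $|\alpha|\le\pi$ and $|\beta|\le\pi/2$, let
$\Psi^{\alpha,\beta}(x)=R_{\be_1,\beta}\Psi_*(e^{-i\alpha}x)$. These are
the maps of \cite[Lemma~2.1]{DIL}, where our $\beta$ is called $2\beta$.
With $y_1=r\cos(\theta-\alpha)$ and $y_2=r\sin(\theta-\alpha)$,
\begin{equation}\label{eq:Psi}
\Psi^{\alpha,\beta}=\big(-hy_2,\ (1-h)\cos\beta+hy_1\sin\beta,\
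(1-h)\sin\beta-hy_1\cos\beta\big).
\end{equation}
By \eqref{eq:Psi*} we have $\Psi_*=S_*\Phi$ for a rotation $S_*$ with
$S_*\be_3=\be_2$, so
$\Psi^{\alpha,\beta}=R_{\be_1,\beta}S_*R_{\be_3,-\alpha}\Phi$ is a rotation
of $\Phi$. Conversely, let $S\in SO(3)$, and use longitude and latitude to
write $S\be_3=R_{\be_3,\phi}R_{\be_1,\beta}\be_2$. The rotation
$(R_{\be_3,\phi}R_{\be_1,\beta}S_*)^{-1}S$ fixes $\be_3$, so it equals
$R_{\be_3,-\alpha-\phi}$ for some $\alpha$. This means that
\begin{equation}\label{eq:euler}
S\Phi=\fR_\phi\Psi^{\alpha,\beta}.
\end{equation}

The next lemma is the form of \cite[Theorem~2.4]{BMS} that we need.

\begin{lem}\label{l:rigid}
There is an absolute constant $\eps_0>0$ with the following property. If
$0<\eps\le\eps_0$, then every $\m\in\mathcal H$ with $Q(\m)=-1$ and
$D(\m)\le4\pi+\eps^2$ can be written as
\begin{equation}\label{eq:decomp}
\m=\fT_z\fR_\phi\fD_\rho\n,\qquad \n=\Psi^{\alpha,\beta}+\bv,
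\end{equation}
with $z\in\R^2$, $\phi\in\R$, $\rho>0$, $|\alpha|\le\pi$,
$|\beta|\le\pi/2$ and $\|\bv\|_X\le C\eps$.
\end{lem}

\begin{proof}
Let $\langle f\rangle=\frac1{4\pi}\int_{\R^2}fh^2\,dx$ be the mean over
the sphere, and write $f_{z,\rho}(x)=f(z+\rho x)$.

\medskip\noindent\textit{Step 1. Centering.}
By (F1) there is a smooth map $\bu\colon\R^2\cup\{\infty\}\to\Sp$ of
degree $-1$ with $\|\nabla(\m-\bu)\|_{L^2}\le\eps^2$. By dominated
convergence, $F(z,\rho)=\langle\bu_{z,\rho}\rangle$ is continuous on
$\R^2\times[0,\infty)$, and $F(z,0)=\bu(z)$. Moreover $F\to\bu(\infty)$ as
$|z|+\rho\to\infty$. Indeed, along any such sequence for which
$(z,\rho)/(|z|+\rho)$ converges, $|z+\rho x|\to\infty$ for all $x$ but at
most one. Thus $F$ extends $\bu$ continuously to the one-point
compactification of the half-space, which is a closed ball. Since $\bu$
has nonzero degree, $F$ must vanish at some $(z,\rho)$, and necessarily
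$\rho>0$.

Put $\tilde\m=\m_{z,\rho}$ and $\bc=\langle\tilde\m\rangle$. The maps
$\bu_{z,\rho}$ and $\tilde\m-\bc$ have mean zero, and their mean squares
are $1$ and $1-|\bc|^2$. The triangle inequality, (F2) and the scale
invariance of the Dirichlet integral give
\[
\frac{|\bc|^2}2\le1-\sqrt{1-|\bc|^2}
\le\big\langle|\bu_{z,\rho}-(\tilde\m-\bc)|^2\big\rangle^{1/2}
\le\frac{\|\nabla(\bu-\m)\|_{L^2}}{\sqrt{8\pi}}\le\frac{\eps^2}2.
\]
Hence $|\bc|\le\eps$.

\medskip\noindent\textit{Step 2. The centered map is almost linear.}
Expand in spherical harmonics: $\tilde\m=\bc+M\Phi+\bw$, where $M$ is a
$3\times3$ matrix and $\bw$ collects the eigenvalues $\lambda\ge6$. For
these, $\lambda-2\ge\frac47(\lambda+1)$. As $|\tilde\m|=1$, we obtain
\[
2\eps^2\ge2D(\tilde\m)-8\pi
=\int_{\R^2}\big(|\nabla\tilde\m|^2-2h^2|\tilde\m|^2\big)\,dx
\ge\frac47\|\bw\|_X^2-8\pi|\bc|^2.
\]
Therefore $\|\tilde\m-M\Phi\|_X=\|\bc+\bw\|_X\le C\eps$.

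\medskip\noindent\textit{Step 3. The linear part is almost a rotation.}
Write $M=SP$ with $S\in O(3)$ and $P$ symmetric and positive
semidefinite. In the Frobenius norm,
$|M|^2=3\langle|M\Phi|^2\rangle\le3$. Using $|\tilde\m|=1$ again, we have
pointwise
\[
|\Phi\cdot(P^2-I)\Phi|=\big||M\Phi|^2-|\tilde\m|^2\big|
\le3\,|\tilde\m-M\Phi|.
\]
Now $N\mapsto\langle(\Phi\cdot N\Phi)^2\rangle^{1/2}$ is a norm on the
finite-dimensional space of symmetric matrices, so $|P^2-I|\le C\eps$.
Diagonalizing $P$ shows that $|M-S|=|P-I|\le|P^2-I|$. Hence
$\|\tilde\m-S\Phi\|_X\le C\eps$, and \eqref{eq:degree} forces $\det S=1$
if $\eps_0$ is small. Finally, $\fR_\phi$ is an isometry of $X$ commuting
with dilations. By \eqref{eq:euler}, the map $\n=\fR_{-\phi}\tilde\m$ is
as required.
\end{proof}

\section{DMI energy of the model maps}\label{s:DMI}

We show that, for $R\ge1$,
\begin{equation}\label{eq:DMI}
\big|H(\Psi^{\alpha,\beta};B_R)+4\pi\kappa\big|\le\frac C{R^2},
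\qquad\text{where }\kappa=\cos\alpha\cos^2\beta.
\end{equation}
For $\Psi=\Psi^{\alpha,\beta}$, formula \eqref{eq:Psi} gives
\[
\curl\Psi=h^2x_1\cos\beta+\partial_1(hy_1)\sin\beta+\partial_2(hy_2).
\]
The first term is odd in $x$ and the other two are even. For $j=1,2$ we
have $\overline{x_jy_j}=\frac12r^2\cos\alpha$, so
$\partial_j(hy_j)=h\cos\alpha-h^2x_jy_j$ has circular average
$\frac12h^2\cos\alpha$. The even part of $\Psi_3$ is the radial function
$(1-h)\sin\beta$, and its odd part is $-hy_1\cos\beta$. Consequently
\[
2\,\overline{\Psi_3\curl\Psi}
=\cos\alpha\,\big[(h^2-h^3)\sin\beta\,(1+\sin\beta)
-(2h^2-h^3)\cos^2\beta\big].
\]
By \eqref{eq:h}, this function has integral $-4\pi\kappa$ over $\R^2$,
and the region $r>R$ contributes $\mathcal O(R^{-2})$. This proves
\eqref{eq:DMI}.

\section{Upper bound for the energy}\label{s:up}

\begin{prop}\label{p:up}
With $L$ and $\Lambda$ as in \eqref{eq:L},
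\[
\inf_{\mathcal W_{-1}}E_\sigma\le4\pi-\frac{\pi\sigma^2}\Lambda+\frac C{L^2}.
\]
\end{prop}

\begin{proof}
Fix a smooth function $\chi\colon[0,\infty)\to[0,1]$, equal to $1$ on
$[0,1]$ and to $0$ on $[2,\infty)$, and set
\[
\n=\frac V{|V|},\qquad V=\big(-hx_2,\ 1-h,\ -\chi(r/L)\,hx_1\big).
\]
In $B_L$ we have $\n=\Psi_*$. Outside $B_L$ we have $|V|\ge1-h\ge\frac12$
and $|\nabla V|\le C/r^2$, so that $|\nabla\n|\le C/r^2$ and
$|n_3|\le(C/L)\mathbf 1_{B_{2L}}$ there. In particular the integer
$Q(\n)=Q(\Psi_*)+\mathcal O(L^{-2})$ equals $-1$. Using
$\overline{h^2x_1^2}\le h$, \eqref{eq:h} and \eqref{eq:DMI}, we also get
\begin{align*}
D(\n)&\le4\pi+C/L^2,\\
A(\n)&\le A(\Psi_*;B_L)+C\le4\pi\Lambda+C,\\
H(\n)&\le H(\Psi_*;B_L)+C/L\le-4\pi+C/L.
\end{align*}
Take $\rho=1/(2\Lambda)$. Then $\fD_\rho\n\in\mathcal W_{-1}$, and
\eqref{eq:scaling} gives
\[
E_\sigma(\fD_\rho\n)\le4\pi+\frac C{L^2}-\frac{\pi\sigma^2}\Lambda
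+\frac{C\sigma^2}{\Lambda^2}.
\]
The last term is at most $C/L^2$ by \eqref{eq:LLambda}.
\end{proof}

\section{Lower bound for the energy}\label{s:low}

In the two lemmas below, $\n\in\mathcal W_{-1}$, $|\alpha|\le\pi$ and
$|\beta|\le\pi/2$ are arbitrary. Throughout this section we write
\[
\Psi=\Psi^{\alpha,\beta},\qquad\bv=\n-\Psi,\qquad\delta=\|\bv\|_X,
\qquad\kappa=\cos\alpha\cos^2\beta.
\]

\subsection{The anisotropy term}

The first inequality below is the key to the energy bound. The second is
used only at the end of \S\ref{s:exist}, to remove the tilt $\beta$.

\begin{lem}\label{l:A}
For every $R\ge2$,
\begin{align}
A(\n)&\ge4\pi\ln R-5\pi-8\delta R,\label{eq:A}\\
|\beta|&\le C\delta\sqrt{\ln R}+\frac CR\sqrt{A(\n)}.\label{eq:tilt}
\end{align}
\end{lem}

\begin{proof}
Let $g=h\,(\frac12\sin\beta-y_1\cos\beta)$. From $n_3^2\ge2gn_3-g^2$ we
get
\[
A(\n)\ge\int_{B_R}(2g\Psi_3-g^2)\,dx+2\int_{B_R}gv_3\,dx.
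\]
Since $\overline{y_1}=0$ and $\overline{h^2y_1^2}=h-\frac12h^2$, formula
\eqref{eq:Psi} yields
\[
\overline{2g\Psi_3-g^2}
=\big(h-\tfrac54h^2\big)\sin^2\beta+\big(h-\tfrac12h^2\big)\cos^2\beta
\ge h-\tfrac54h^2.
\]
By \eqref{eq:h}, the first integral is thus at least $4\pi\ln R-5\pi$. In
the second we write $y_1=\partial_\theta y_2$ and integrate by parts in
$\theta$. As $|hy_2\,\partial_\theta v_3|\le hr^2|\nabla\bv|\le2|\nabla\bv|$,
the Cauchy--Schwarz inequality gives
\begin{align*}
\bigg|2\int_{B_R}gv_3\,dx\bigg|
&=\bigg|\int_{B_R}\big(hv_3\sin\beta
+2hy_2\,\partial_\theta v_3\cos\beta\big)\,dx\bigg|\\
&\le\int_{B_R}\big(h|\bv|+4|\nabla\bv|\big)\,dx\le\sqrt{17\pi}\,R\delta.
\end{align*}
This proves \eqref{eq:A}.

For \eqref{eq:tilt}, we average \eqref{eq:Psi} over circles to get
$\overline{n_3}=(1-h)\sin\beta+\overline{v_3}$. By Jensen's inequality,
\[
\int_0^\infty\big(|\partial_r\overline{v_3}|^2
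+h^2|\overline{v_3}|^2\big)\,r\,dr\le\delta^2,
\qquad
\int_0^\infty|\overline{n_3}|^2\,r\,dr\le A(\n).
\]
So there are radii $r_0\in[1,2]$ and $r_1\in[R,2R]$ with
$|\overline{v_3}(r_0)|\le C\delta$ and
$|\overline{n_3}(r_1)|\le\sqrt{A(\n)}/R$. Moreover
\[
|\overline{v_3}(r_1)-\overline{v_3}(r_0)|
\le\delta\Big(\int_1^{2R}\frac{dr}r\Big)^{1/2}=\delta\sqrt{\ln(2R)}.
\]
At radius $r_1$ we have $1-h\ge\frac35$, and therefore
$\frac35|\sin\beta|\le|\overline{n_3}(r_1)|+|\overline{v_3}(r_1)|$. Since
$|\beta|\le\frac\pi2|\sin\beta|$, this gives \eqref{eq:tilt}.
\end{proof}

\subsection{The DMI term}

\begin{lem}\label{l:H}
For every $R\ge1$,
\[
|H(\n)+4\pi\kappa|\le C\Big(\frac1{R^2}+\delta R
+\Big(\delta+\frac1R\Big)\sqrt{A(\n)}\Big).
\]
\end{lem}

\begin{proof}
We split the integral as in \cite[\S5.2]{DIL}:
\[
\frac{H(\n)-H(\Psi;B_R)}2=\int_{\R^2}n_3\curl\bv\,dx
+\int_{B_R}v_3\curl\Psi\,dx+\int_{r>R}n_3\curl\Psi\,dx.
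\]
We have $|\curl\Psi|\le\sqrt2\,|\nabla\Psi|=2h$. By the Cauchy--Schwarz
inequality and \eqref{eq:h}, the three integrals are bounded in absolute
value by $C\delta\sqrt{A(\n)}$, $C\delta R$ and $C\sqrt{A(\n)}/R$
respectively. It remains to apply \eqref{eq:DMI}.
\end{proof}

\subsection{The full energy}

\begin{prop}\label{p:low}
Let $\m\in\mathcal W_{-1}$ satisfy
$E_\sigma(\m)\le\inf_{\mathcal W_{-1}}E_\sigma+L^{-2}$. Then
\begin{equation}\label{eq:low}
E_\sigma(\m)\ge4\pi-\frac{\pi\sigma^2}\Lambda-\frac C{L^2}.
\end{equation}
Moreover $A(\m)\le C$, and $\m$ has a decomposition \eqref{eq:decomp}
with
\begin{equation}\label{eq:param}
\|\bv\|_X\le\frac CL,\qquad
|2\Lambda\rho-1|+|\alpha|\le\frac C{\sqrt\Lambda}.
\end{equation}
\end{prop}

\begin{proof}
\textit{Step 1. Rough bounds.}
Proposition~\ref{p:up} and \eqref{eq:LLambda} give $E_\sigma(\m)\le4\pi$.
Together with \eqref{eq:basic}, this implies
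\begin{equation}\label{eq:rough}
0\le D(\m)-4\pi\le C\sigma^2,\qquad A(\m)\le C,\qquad A(\m)+H(\m)\le0.
\end{equation}
Apply Lemma~\ref{l:rigid} with $\eps^2=D(\m)-4\pi+L^{-2}$. We obtain a
decomposition \eqref{eq:decomp}, with $\n\in\mathcal W_{-1}$ and
\begin{equation}\label{eq:delta}
\delta^2\le C\big(D(\m)-4\pi+L^{-2}\big)\le C\sigma^2.
\end{equation}
Recall that $A(\m)=\rho^2A(\n)$ and $H(\m)=\rho H(\n)$. Taking
$R=1/\sigma$ in \eqref{eq:A} gives
$A(\n)\ge4\pi\ln(1/\sigma)-C\ge\Lambda$, hence
$\Lambda\rho^2\le A(\m)\le C$. Lemma~\ref{l:H} with $R=\sigma^{-1/2}$
then gives
\begin{equation}\label{eq:Hm}
|H(\m)+4\pi\kappa\rho|\le C\sqrt\sigma\,\big(\rho+\sqrt{A(\m)}\big)
\le C\sqrt\sigma.
\end{equation}
The last inequality of \eqref{eq:rough} now shows that
$\Lambda\rho^2\le4\pi\rho+C\sqrt\sigma$. Multiplying by $\Lambda$ and
using $\Lambda\sqrt\sigma\le C$, we find $\Lambda\rho\le C$. By
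\eqref{eq:LLambda}, this means that $\sigma\rho\le C/L$.

\medskip\noindent\textit{Step 2. Completing the square.}
We use \eqref{eq:delta} for $D$, then \eqref{eq:A} with $R=L$ for $A$,
and \eqref{eq:Hm} for $H$:
\[
E_\sigma(\m)-4\pi\ge\frac{\delta^2}C-\frac1{L^2}
+4\pi\sigma^2(\Lambda\rho^2-\kappa\rho)
-\sigma^2\rho^2(5\pi+8\delta L)-C\sigma^{5/2}.
\]
Since $\sigma\rho\le C/L$ and $\sigma^{5/2}\le C/L^2$, the last two terms
are at most $C/L^2+C\delta/L$ in size. By Young's inequality, $C\delta/L$
is absorbed by half of the term $\delta^2/C$, at the cost of another
$C/L^2$. Completing the square in $\rho$, we arrive at
\begin{equation}\label{eq:square}
E_\sigma(\m)-4\pi+\frac{\pi\sigma^2}\Lambda+\frac C{L^2}
\ge\frac{\delta^2}C+\frac{\pi\sigma^2}\Lambda(2\Lambda\rho-1)^2
+4\pi\sigma^2\rho\,(1-\kappa).
\end{equation}
The three terms on the right are nonnegative, which proves
\eqref{eq:low}.

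By Proposition~\ref{p:up}, the left-hand side of \eqref{eq:square} is at
most $C/L^2\le C\sigma^2/\Lambda^2$. Therefore
\[
\delta\le\frac CL,\qquad(2\Lambda\rho-1)^2\le\frac C\Lambda,\qquad
\rho\,(1-\kappa)\le\frac C{\Lambda^2}.
\]
The second bound gives $\rho\ge1/(4\Lambda)$, so the third gives
$\kappa\ge1-C/\Lambda>0$. It follows that
$\cos\alpha\ge\kappa\ge1-C/\Lambda$. Since $|\alpha|\le\pi$, we conclude
that $\alpha^2\le C/\Lambda$.
\end{proof}

\section{The direct method and proof of Theorem~\ref{t:main}}
\label{s:exist}

\begin{prop}\label{p:exist}
The energy $E_\sigma$ has a minimizer in $\mathcal W_{-1}$.
\end{prop}

We first explain how the theorem follows.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Minimizers exist by Proposition~\ref{p:exist}. Since
$2\Lambda=\ln\big((1/\sigma^2)\ln^2(1/\sigma^2)\big)$ and
$L^{-2}=\sigma^2/\ln^2(1/\sigma^2)$, Proposition~\ref{p:up} and
\eqref{eq:low} give \eqref{eq:main_energy}.

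Let $\m_\sigma$ be any minimizer, and write
$\m_\sigma=\fT_z\fR_\phi\fD_\rho\n$ as in Proposition~\ref{p:low}. With
$\rho_\sigma=\rho$ and $\alpha_\sigma=\alpha$, estimate
\eqref{eq:main_param} follows from \eqref{eq:param} and
\eqref{eq:LLambda}. Next, $A(\n)=A(\m_\sigma)/\rho^2\le C\Lambda^2$, so
\eqref{eq:tilt} with $R=L^2$ gives
\[
|\beta|\le\frac{C\sqrt\Lambda}L+\frac{C\Lambda}{L^2}
\le\frac{C\sqrt\Lambda}L.
\]
The M\"obius map $\Psi_\sigma=\fT_z\fR_\phi\fD_\rho\Psi^{\alpha,0}$ has
the form stated in the theorem, with $\phi_\sigma=-\phi$ and
$z_\sigma=-e^{-i\phi}z$. Finally,
$\n-\Psi^{\alpha,0}=\bv+(R_{\be_1,\beta}-I)\Psi^{\alpha,0}$, and the
invariance of the Dirichlet integral yields
\[
\int_{\R^2}|\nabla(\m_\sigma-\Psi_\sigma)|^2\,dx
\le2\|\bv\|_X^2+16\pi\beta^2\le\frac{C\Lambda}{L^2}
\le\frac{C\sigma^2}{\ln(1/\sigma^2)}.
\]
This is \eqref{eq:main_dist}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:exist}]
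Fix $\sigma$, and take a minimizing sequence $\m^{(k)}$ whose terms all
satisfy the hypothesis of Proposition~\ref{p:low}. After translating and
corotating each term, we have
\[
\m^{(k)}=\fD_{\rho_k}\n^{(k)},\qquad
\|\n^{(k)}-S_k\Phi\|_X\le\frac CL\le\delta_0,\qquad
\frac1{4\Lambda}\le\rho_k\le\frac1\Lambda,
\]
with $S_k\in SO(3)$. Along a subsequence, $\rho_k\to\rho>0$,
$S_k\to S\in SO(3)$, and $\n^{(k)}\to\n$ weakly in $X$ and, by Rellich's
theorem, strongly in $L^2_{\rm loc}$. Thus $\n\in\mathcal H$. The norm is
weakly lower semicontinuous, so $\|\n-S\Phi\|_X\le\delta_0$, and
\eqref{eq:degree} gives $Q(\n)=-1$.

Put $\m=\fD_\rho\n$, so that $\m^{(k)}\to\m$ as distributions. By
\eqref{eq:basic}, the pairs $(\nabla\m^{(k)},m_3^{(k)})$ are bounded in
$L^2(\R^2)$. They therefore converge weakly in $L^2(\R^2)$ to
$(\nabla\m,m_3)$, and in particular $\m\in\mathcal W_{-1}$. The energy
density is a quadratic form in this pair with constant coefficients, and
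it is nonnegative by the pointwise version of \eqref{eq:basic}. Its
integral is thus convex and continuous on $L^2$, hence weakly lower
semicontinuous. We conclude that
$E_\sigma(\m)\le\liminf_kE_\sigma(\m^{(k)})=\inf_{\mathcal W_{-1}}E_\sigma$.
\end{proof}

\end{document}
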